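\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\LocSht}{LocSht}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\an}{\mathrm{an}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
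\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\iso}{\xrightarrow{\sim}}
\title{Igusa stacks over function fields via Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Li-Huerta's fiber product theorem, which recovers global shtukas from local shtukas and $G$-bundles on the global Hartl--Pink curve. We allow parahoric group schemes, colliding legs, and arbitrary level structures. The original proof rests on a GAGA theorem obtained from condensed mathematics; we replace this input with a geometric series of matrices. We also give a classical proof of that GAGA theorem for all smooth proper schemes over sousperfectoid rings.
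\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A shtuka on a curve over $\bF_q$ is a bundle that is identified with its Frobenius twist away from finitely many legs. When the legs stay close to a finite set $Z$ of places, one would like to cut the shtuka in two: a local shtuka around $Z$, and a piece without legs away from $Z$. For Shimura varieties, such a decomposition is Scholze's \emph{fiber product conjecture} \cite[Conjecture 1.1]{Zha23}, and the moduli of the second piece is the \emph{Igusa stack}.

Li-Huerta \cite{LH26} constructed the Igusa stack over function fields, using a global version of the curve of Hartl--Pink \cite{HP04} and Fargues--Fontaine \cite{FF18}, and he proved the fiber product theorem for it. This is the central result of \cite{LH26}. The smoothness of the stack, the description of its semistable locus, and the formula for the cohomology of shtukas are all deduced from it.

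Our aim is to prove the fiber product theorem by elementary means.

\subsection*{The fiber product theorem}
Let $C$ be a geometrically connected smooth proper curve over $\bF_q$ with function field $F$, and let $G$ be a parahoric group scheme over $C$. Fix a finite set $Z$ of closed points, and put $U=C\ssm Z$. For an affinoid perfectoid space $S=\Spa(R,R^+)$ over $\bF_q$, write $U_S\subseteq C_S$ for the analytifications of $U_R\subseteq C_R$, and write $\sigma$ for the automorphisms induced by the $q$-Frobenius of $R$.

\begin{defn*}
The groupoids $\Bun_{G,U}(S)$ and $\Bun_{G,F_z}(S)$ consist of pairs $(\sG,\phi:\sG\iso\sigma^*\sG)$, where $\sG$ is a $G$-torsor on $U_S$ and on $\Spa F_z\times S$, respectively.
\end{defn*}

Fix a finite set $I=\coprod_{z\in Z}I_z$, dominant cocharacters $\mu_\bullet=(\mu_i)_{i\in I}$, and a finite closed subscheme $N$ of $C$. Write $\Sht$ for the moduli of global shtukas of level $N$, bounded by $\mu_\bullet$, whose legs indexed by $I_z$ lie in the formal neighborhood of $z$. Write $\LocSht$ for the corresponding product of moduli of local shtukas; see \ref{ss:shtukas}. Let $\bO_U$ be the ring of integral adeles of $U$, and let $K_{N\cap U}$ be the kernel of $G(\bO_U)\to G(\sO_{N\cap U})$.

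\begin{thmA}
We have a cartesian square of small v-stacks
\[
\begin{CD}
\Sht @>>> \ast/\underline{K_{N\cap U}}\times\LocSht\\
@VVV @VVV\\
\Bun_{G,U} @>>> \ast/\underline{G(\bO_U)}\times\prod_{z\in Z}\Bun_{G,F_z}.
\end{CD}
\]
\end{thmA}

This is \cite[Theorem D]{LH26} in the general form given in \cite[\S3]{LH26}. When $N$ is empty, the classifying stacks cancel, the top arrow is the Hodge--Tate period map, and the right arrow is the Beauville--Laszlo map.

\subsection*{Relation with GAGA}
Points of $\Sht$ are algebraic, whereas gluing produces analytic objects. The difficulty in Theorem A therefore lies in the following statement.

\begin{thmB}
Analytification is an exact tensor equivalence $\Vect(C_R)\iso\Vect(C_S)$ between the categories of vector bundles, and its inverse is exact.
\end{thmB}

In \cite{LH26}, Theorem B is obtained as a case of the next result, which is \cite[Theorem H]{LH26}. We do not need it for Theorem A, but we reprove it as well.

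\begin{thmC}
For every sousperfectoid Tate Huber pair $(R,R^+)$ and every smooth proper $R$-scheme $X$, analytification is an equivalence $\Vect(X)\iso\Vect(X^{\an})$.
\end{thmC}

\begin{rems*}\hfill
\begin{enumerate}[1)]
\item The proof of Theorem C in \cite{LH26} follows Clausen--Scholze \cite{CS26}. It uses analytic rings, a $6$-functor formalism for solid modules, nuclear modules, and a solid version of Grauert's theorem. The independent work of Wang \cite{Wan26} also uses solid modules. Both authors additionally treat pseudocoherent complexes on singular schemes, which we do not.
\item Earlier, Heuer--Xu \cite[Theorem 8.1.1]{HX24} proved the analogue of Theorem B for curves over a $p$-adic field. Their proof relies on K\"opf's relative GAGA theorem \cite{Kop74}. Our proof of Theorem B uses no previous GAGA theorem, no finiteness theorem for cohomology, and no passage to a noetherian base.
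\item In \cite[\S\S1--6]{LH26}, GAGA is only applied to $C_R$ with $R$ perfectoid, so Theorem B suffices throughout those sections. We leave the other arguments there unchanged.
\end{enumerate}
\end{rems*}

\subsection*{Proof sketches}
For Theorem B, a finite map $C\to\bP^1$ turns an analytic vector bundle into modules $M_+$ over $R\ang{T}$ and $M_-$ over $R\ang{T^{-1}}$ that agree on the unit circle. Summing a geometric series, we perturb generators of $M_+$ until they lie in $T^nM_-$. Hence large twists of the bundle are globally generated, and Serre's argument \cite{Ser56} shows that it is algebraic. The perturbation is in the tradition of the factorization lemmas of Birkhoff and Cartan; compare \cite[\S2.7]{KL15}. Theorem A follows by cutting $C_S$ into two open pieces. This last step is Li-Huerta's, and we carry it out in detail.

For Theorem C, we follow Hall \cite{Hal23} in studying the right adjoint of analytification. This requires finiteness of analytic cohomology. Over a non-noetherian ring, the Cartan--Serre argument in \cite[\S1]{KL16} only embeds cohomology groups in finitely generated modules. To get more, we resolve the \v{C}ech complex by free modules over Tate algebras, as in the classical proofs of Grauert's theorem \cite{FK71,KV71,Hou73}. Smoothness of $X$ is used twice. Tubular neighborhoods show that the resolution stays exact when the polydisks shrink, and perfectness of the diagonal converts finiteness over $R$ into finiteness over $X$.

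\subsection*{Outline}
We prove Theorem B and its version for $G$-torsors in \S\ref{s:bundles}, and we prove Theorem A in \S\ref{s:shtukas}. Appendix \ref{s:GAGA} contains the proof of Theorem C. We take definitions from \cite{LH26}, but we use none of its results.

\subsection*{Notation}
For a closed point $v$ of $C$, write $\cO_v$, $F_v$, and $\bF_v$ for the completed local ring, its fraction field, and its residue field. Recall that $G$ is smooth and affine over $C$ with connected fibers. Torsors are taken in the \'etale topology, and $\Rep_CG$ denotes the category of representations of $G$ on vector bundles over $C$. In \S\ref{s:bundles} and \S\ref{s:shtukas}, $S=\Spa(R,R^+)$ is affinoid perfectoid over $\bF_q$ unless we say otherwise, and unadorned products are over $\bF_q$.

Tate rings are complete, and we norm them so that a pseudouniformizer $\varpi$ is multiplicative. A \emph{geometric point} of a Tate ring $B$ is a continuous homomorphism from $B$ to an algebraically closed nonarchimedean field. A smooth scheme $Y$ over a sousperfectoid ring has a sousperfectoid analytification $c:Y^{\an}\to Y$ \cite[Proposition IV.4.9]{FS21}. We use the following standard facts.
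\begin{enumerate}[(F1)]
\item Sousperfectoid rings are stably uniform, hence sheafy \cite[\S6.3]{SW20}. On a sheafy Tate affinoid, vector bundles have no higher cohomology and are equivalent to finite projective modules \cite[Theorem 2.7.7]{KL15}. On sousperfectoid spaces, they satisfy \'etale descent \cite[Theorem 8.2.22]{KL15}.
\item Every maximal ideal of a Tate ring is the kernel of a geometric point. In a uniform Tate ring, an element killed by all geometric points is zero \cite[\S2.3, \S2.8]{KL15}.
\end{enumerate}

\section{Bundles on relative curves}\label{s:bundles}
This section begins with a lemma on Laurent series, from which we deduce Theorem B. We then pass to $G$-torsors and their modifications. At the end, we check that $\Bun_{G,U}$ is a small v-stack.

\subsection{}\label{ss:laurent}
The following lemma is the heart of the proof. Put
\[
B_+=R\ang{T},\qquad B_-=R\ang{T^{-1}},\qquad B_0=R\ang{T^{\pm1}}.
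\]
The norm of a matrix $x$ over $B_0$ is the largest norm of its coefficients. Write $x_{>n}$ for the sum of its terms of degree greater than $n$, and similarly for other inequalities.

\begin{lem*}
Let $M_0$ be a $B_0$-module, and let $M_\pm\subseteq M_0$ be finitely generated $B_\pm$-submodules, each of which generates $M_0$ over $B_0$. For all large $n$, the intersection $M_+\cap T^nM_-$ generates $M_+$ over $B_+$ and generates $T^nM_-$ over $B_-$.
\end{lem*}
\begin{proof}
Let $e_\pm$ be column vectors of generators of $M_\pm$. Choose matrices $a$ and $b$ over $B_0$ with $e_+=ae_-$ and $e_-=be_+$. On square matrices of the size of $ab$, consider the operator
\[
\theta_n(x)=\big((xa)_{>n}\,b\big)_{<0}.
\]
Only $b_{<-n}$ contributes, so $\|\theta_n\|\leq\|a\|\,\|b_{<-n}\|$ tends to $0$. For large $n$, the series $x_n=\sum_{j\geq0}\theta_n^j(1)$ therefore converges and satisfies $x_n=1+\theta_n(x_n)$. As $n\to\infty$, we have $x_n\to1$, and hence $y_n=(x_na)_{>n}\to0$. Thus
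\[
g_n=x_n-y_nb=1-(y_nb)_{\geq0}
\]
is invertible over $B_+$ for large $n$. Then the entries of $g_ne_+$ generate $M_+$, and they lie in $T^nM_-$ because
\[
g_ne_+=x_nae_--y_ne_-=(x_na)_{\leq n}\,e_-.
\]
By symmetry, $M_-\cap T^{-n}M_+$ generates $M_-$ for large $n$. Now multiply by $T^n$.
\end{proof}

\subsection{}\label{ss:charts}
We apply Lemma \ref{ss:laurent} using two charts. Fix a finite map $h:C\to\bP^1$. The preimages of the spectra of $\bF_q[T]$, $\bF_q[T^{-1}]$, and $\bF_q[T^{\pm1}]$ are the spectra of finite free algebras $A_+$, $A_-$, and $A_0$ over these rings. Write $V_+$, $V_-$, and $V_0$ for the preimages in $C_S$ of the loci $|T|\leq1$, $|T|\geq1$, and $|T|=1$.

We claim that $V_+$ is affinoid with ring $A_+\otimes_{\bF_q[T]}B_+=A_+\widehat\otimes_{\bF_q}R$, and likewise for $V_-$ and $V_0$. This ring has the correct universal property, so we only need to know that it is sheafy. The Frobenius of the smooth algebra $A_+$ is finite and faithfully flat, so it splits as a map of modules. Composing splittings shows that $A_+$ is a module summand of its perfection $A_+^{\mathrm{perf}}$. Hence $A_+\widehat\otimes_{\bF_q}R$ is a topological module summand of the perfectoid ring $A_+^{\mathrm{perf}}\widehat\otimes_{\bF_q}R$. It is therefore sousperfectoid, which proves the claim. Frobenius splittings are used in a similar way in \cite[\S1]{LH26}.

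\subsection{}\label{ss:points}
Two observations will substitute for flatness of analytification.

\begin{lem*}\hfill
\begin{enumerate}[1)]
\item Let $X$ be smooth and proper over any sousperfectoid ring $R$. Every closed point of $X$ underlies a point of $X(K)$ for some geometric point $R\to K$. In particular, it lies in the image of $X^{\an}$.
\item Let $B\to B'$ be an injective ring map, and let $M$ be a finitely presented $B$-module such that $M\otimes_BB'$ is locally free of rank $r$. Then $M$ is free of rank $r$ near every point in the image of $\Spec B'$.
\end{enumerate}
\end{lem*}
\begin{proof}
In 1), a closed point $x$ lies over a maximal ideal $\mathfrak m$ of $R$ by properness. By (F2), $\mathfrak m$ is the kernel of some $R\to K$, and the finite extension $\kappa(x)$ of $R/\mathfrak m$ embeds in $K$.

In 2), recall that $M$ is locally free of rank $r$ exactly when its Fitting ideals satisfy $\Fit_{r-1}M=0$ and $\Fit_rM=(1)$ \cite[Tag 07ZD]{Stacks}. These ideals commute with base change. Hence the first is zero by injectivity, and the second is contained in no prime coming from $B'$.
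\end{proof}

\subsection{}\label{ss:curveGAGA}
We can now prove Theorem B.

\begin{thm*}
The functor $\Vect(C_R)\to\Vect(C_S)$ is an exact tensor equivalence with exact inverse.
\end{thm*}
\begin{proof}
Put $\sL=h^*\sO(1)$, and call a finite direct sum of integer powers of $\sL$ a \emph{split} bundle. Analytification preserves the global sections of split bundles. Indeed, $h_*\sL^n$ is a sum of line bundles on $\bP^1_{\bF_q}$, so by \ref{ss:charts} this reduces to the equality
\[
R[T]\cap T^mR[T^{-1}]=B_+\cap T^mB_-.
\]
Let $\sF$ be a vector bundle on $C_R$. Since $\sL$ is ample, $\sF^\vee$ is the cokernel of a map of split bundles. Analytification preserves cokernels, so $\sF$ and $\sF^{\an}$ are the kernels of the dual map on $C_R$ and $C_S$, respectively. They therefore have the same global sections. Applying this to internal homs gives full faithfulness.

Let $\sE$ be a vector bundle on $C_S$. By (F1) and \ref{ss:charts}, $M_\pm=\sE(V_\pm)$ is a finite projective $B_\pm$-module whose base change to $B_0$ is $M_0=\sE(V_0)$. We have $H^0(C_S,\sE\otimes\sL^n)=M_+\cap T^nM_-$, so Lemma \ref{ss:laurent} shows that $\sE$ is a quotient of a split bundle. The kernel is again a vector bundle, so $\sE$ is the cokernel of a map of split bundles. This map is algebraic, and its algebraic cokernel $\sF$ is a finitely presented sheaf with $\sF^{\an}=\sE$.

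The idempotents cutting out the rank strata of $\sE$ lie in $H^0(C_S,\sO)=R$, so we may assume that the rank is constant. The maps $A_\pm\otimes_{\bF_q}R\to\sO(V_\pm)$ are injective. Hence Lemma \ref{ss:points} shows that $\sF$ is locally free near every closed point of $C_R$, and so everywhere. Finally, a complex of vector bundles $0\to\sF'\to\sF\to\sF''\to0$ is exact when its fibers at closed points are. Thus Lemma \ref{ss:points}.1) also gives exactness of the inverse.
\end{proof}

\subsection{}\label{ss:tannaka}
To pass to $G$-torsors, we recall the Tannakian formalism, following \cite{Bro13} and \cite[\S19.5]{SW20}. Let $Y$ be a scheme or a sousperfectoid space over $C$. A \emph{fiber functor} on $Y$ is an exact tensor functor $\omega:\Rep_CG\to\Vect(Y)$ whose restriction to representations with trivial action is identified with pullback from $C$.

\begin{lem*}
Sending $\sG$ to the functor $V\mapsto\sG(V)=\sG\times^GV$ is an equivalence from $G$-torsors on $Y$ to fiber functors on $Y$.
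\end{lem*}
\begin{proof}
For schemes, we may assume that $Y=\Spec B$. Since $C$ is Dedekind, every flat quasicoherent representation is a filtered union of objects of $\Rep_CG$ \cite[\S3]{Bro13}. Hence $\omega$ extends to an exact tensor functor from flat representations to flat $B$-modules. Let $G$ act on $\sO_G$ by left translation. Both $\omega(\sO_G)$ and $\omega(\sO_G)/B=\omega(\sO_G/\sO_C)$ are flat, so $\sG=\Spec\omega(\sO_G)$ is faithfully flat over $B$. Right translation makes $G$ act on $\sG$. Now apply $\omega$ to the usual isomorphism $V\otimes\sO_G\cong V_{\mathrm{triv}}\otimes\sO_G$. For $V=\sO_G$, this shows that $\sG$ is a torsor, and for general $V$ it shows that $\sG(V)=\omega(V)$. As $G$ is smooth, $\sG$ is \'etale-locally trivial. If $\omega$ came from a torsor, this construction returns that torsor.

On a sousperfectoid space, fiber functors form an \'etale stack by (F1). By (F1) and the case of schemes, every fiber functor is \'etale-locally isomorphic to the forgetful one, whose automorphism sheaf is $G$. So this is the stack of $G$-torsors.
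\end{proof}

\subsection{}\label{ss:modifications}
Next, we algebraize modifications. Let $\Gamma\subseteq C_R$ be the sum of the graphs of finitely many points of $C(R)$. An isomorphism of analytic $G$-torsors away from $\Gamma$ is \emph{meromorphic} if, in trivializations over the members $\Spa(B,B^+)$ of an \'etale cover, it is given by elements of $G(B[1/\gamma])$. Here $\gamma$ is a local equation of $\Gamma$.

\begin{cor*}
Analytification is an equivalence from $G$-torsors on $C_R$ to $G$-torsors on $C_S$. It identifies isomorphisms over $C_R\ssm\Gamma$ with meromorphic isomorphisms over $C_S\ssm\Gamma$.
\end{cor*}
\begin{proof}
The first claim follows from Theorem \ref{ss:curveGAGA} and Lemma \ref{ss:tannaka}.

On a space \'etale over $C_S$, a function that vanishes away from $\Gamma$ is zero. Indeed, it vanishes on each geometric fiber over $S$, which is a smooth rigid curve in which $\Gamma$ is discrete, so (F2) applies. Let $\phi:\sG_1\to\sG_2$ be meromorphic. By this uniqueness and the quasicompactness of $C_S$, each $\phi(V)$ extends uniquely to a map $\sG_1(V)\to\sG_2(V)(m\Gamma)$ for large $m$. These maps are algebraic by Theorem \ref{ss:curveGAGA}. Identities between them can be checked on $C_S\ssm\Gamma$, so over $C_R\ssm\Gamma$ they form a morphism of fiber functors, and it is the only one that induces $\phi$. Morphisms of fiber functors are invertible because $\Rep_CG$ has duals. Now apply Lemma \ref{ss:tannaka}.
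\end{proof}

\subsection{}\label{ss:vstack}
The map $h$ also reduces v-descent to the known case of a disk. This is not needed for the cartesian property in Theorem A.

\begin{prop*}
$\Bun_{G,U}$ is a small v-stack.
\end{prop*}
\begin{proof}
Vector bundles on open subspaces of the disk $\Spa\bF_q[[T]]\times S$ satisfy v-descent in $S$; see \cite[Proposition 19.5.3]{SW20}, whose proof is the same in equal characteristic. Rescaling $T$, we get the same for rational subsets $\Delta$ of $\Spa B_\pm$.

If $Z$ is nonempty, use Riemann--Roch to choose $h$ with zero set $Z$. In all cases, $U_S$ is then covered by preimages $V$ of such $\Delta$, and their intersections have the same form. Let $S'\to S$ be an affinoid v-cover, and let $M'$ be a finite projective $\sO(V_{S'})$-module with a descent datum. As a module over $\sO(\Delta_{S'})$, it descends to a finite projective $\sO(\Delta)$-module $M$. The action of the finite free $\sO(\Delta)$-algebra $\sO(V)$ descends too, as do the idempotents cutting out the rank strata of $M'$. The map $\sO(V)\to\sO(V_{S'})$ is injective, and geometric points of $\sO(V)$ extend along it after enlarging the field. So $M$ is finite projective over $\sO(V)$ by (F2) and Lemma \ref{ss:points}.2).

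Hence vector bundles on $U_S$ satisfy v-descent. Exactness can be tested at geometric points, so Lemma \ref{ss:tannaka} gives v-descent for $\Bun_{G,U}$. Its objects and morphisms are described by countably many elements of $R$, so it is small by the argument of \cite[Proposition III.1.3]{FS21}.
\end{proof}

\section{Shtukas and gluing}\label{s:shtukas}
Here we prove Theorem A. After defining the stacks involved, we describe each of them in terms of torsors on an open subspace of $C_S$. The theorem then becomes the sheaf property for a cover with two members.

\subsection{}\label{ss:shtukas}
We first recall global and local shtukas, with the conventions of \cite[\S3]{LH26}. Let $C_i$ be the normalization of $C$ in the field of definition of $\mu_i$, and for $i$ in $I_z$, fix a point $z_i$ of $C_i$ above $z$. Write $N=\sum_vn_vv$.

A \emph{system of legs} over $S$ consists of maps $S\to\Spa\bF_z$ for all $z$ in $Z$, together with maps $x_i:S\to\Spa\cO_{z_i}$ over $\bF_z$ for all $i$ in $I_z$. We require $x_i$ to factor through $\Spa F_{z_i}$ when $n_z>0$. Each $x_i$ gives a point of $C(R)$, and we write $\Gamma$ for the sum of their graphs. It is disjoint from $N_R$. Consider the open subspaces of $C_S$
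\[
D_v=\Spa\cO_v\times S,\qquad D_z^0=\Spa\cO_z\times_{\bF_z}S\subseteq D_z,\qquad D=\coprod_{z\in Z}D_z.
\]
The graphs indexed by $I_z$ lie in $D_z^0$.

Boundedness by $\mu_\bullet$ of an isomorphism away from $\Gamma$ is defined by a closed Schubert variety in the Beilinson--Drinfeld Grassmannian. We only use three features of the definition. On $C_R$, it is a closed condition on $\Spec R$ that commutes with base change. Over an algebraically closed field, it is a separate condition on the formal neighborhood of each point of $\Gamma$. On an open subspace of $C_S$, it means that the isomorphism is meromorphic and satisfies these conditions at every geometric point of $R$.

Let $M\subseteq C$ be a finite subscheme with $M_R$ disjoint from $\Gamma$. An \emph{$M$-level structure} on a pair $(\sG,\phi)$ is a trivialization of $\sG|_{M_R}$ that carries $\phi$ to the standard Frobenius structure. This makes sense for analytic torsors defined near $M$. Indeed, the ring of a small closed disk around $v$ has $\sO_{nv}\otimes_{\bF_q}R$ as a quotient, so we can restrict using (F1) and Lemma \ref{ss:tannaka}. Analytification does not change this restriction.

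\begin{defn*}\hfill
\begin{enumerate}[a)]
\item An object of $\Sht(S)$ consists of a system of legs, a $G$-torsor $\sG$ on $C_R$, an isomorphism $\phi:\sG\iso\sigma^*\sG$ over $C_R\ssm\Gamma$ bounded by $\mu_\bullet$, and an $N$-level structure.
\item An object of $\LocSht(S)$ consists of a system of legs and the following data for each $z$ in $Z$: a $G$-torsor $\sG_z$ on $D_z^0$, an isomorphism $\phi_z:\sG_z\iso(\sigma^{\deg z})^*\sG_z$ over $D_z^0\ssm\Gamma$ bounded by $(\mu_i)_{i\in I_z}$, and a $\phi_z$-equivariant trivialization of $\sG_z$ over $\sO_{n_zz}\otimes_{\bF_z}R$.
\end{enumerate}
\end{defn*}

From now on, fix $S$ and a system of legs. For an open subspace $W\subseteq C_S$ with $\sigma(W)\subseteq W$, write $\Phi(W)$ for the groupoid of $G$-torsors $\sG$ on $W$ with an isomorphism $\phi:\sG\iso\sigma^*\sG$. Write $\Phi_\Gamma(W)$ for the variant in which $\phi$ is only given over $W\ssm\Gamma$ and is bounded by $\mu_\bullet$. These agree when $W$ misses $\Gamma$. By definition,
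\[
\Phi(U_S)=\Bun_{G,U}(S)\qquad\text{and}\qquad\Phi(D\cap U_S)=\prod_{z\in Z}\Bun_{G,F_z}(S).
\]

\subsection{}\label{ss:dictionary}
Shtukas have a description in the same terms. Part 2) below is the usual passage from $\sigma$ to $\sigma^{\deg z}$; compare \cite[\S5]{AH14}.

\begin{lem*}
Over the fixed system of legs,
\begin{enumerate}[1)]
\item $\Sht(S)$ is the groupoid of objects of $\Phi_\Gamma(C_S)$ with an $N$-level structure;
\item $\LocSht(S)$ is the groupoid of objects of $\Phi_\Gamma(D)$ with a $\sum_{z\in Z}n_zz$-level structure.
\end{enumerate}
\end{lem*}
\begin{proof}
For 1), Corollary \ref{ss:modifications} leaves only the bounds to be compared. The algebraic bound is the vanishing of an ideal of $R$, which by (F2) can be tested at geometric points. Over a geometric point, the algebraic and analytic curves have the same completions along $\Gamma$. So the bounds agree.

For 2), fix $z$ and put $d=\deg z$. Then $D_z$ is the disjoint union of the $\sigma^r(D^0_z)$ for $r$ in $\bZ/d$. An object of $\Phi_\Gamma(D_z)$ is thus a family of torsors $\sG_r$ on these disks with maps $\phi_r:\sG_r\to\sigma^*\sG_{r+1}$. The map $\phi_0$ is a bounded modification, and the other $\phi_r$ are isomorphisms everywhere. The latter identify $\sG_r$ with $(\sigma^{d-r})^*\sG_0$ for $0<r<d$. What remains is the torsor $\sG_0$ with a bounded modification $\sG_0\to(\sigma^d)^*\sG_0$. In the same way, an equivariant trivialization of the family amounts to an equivariant trivialization of $\sG_0$.
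\end{proof}

\subsection{}\label{ss:level}
The classifying stacks in Theorem A record the level away from $Z$. Let $(\sG,\phi)$ be in $\Phi(U_S)$, and let $M\subseteq U$ be a finite subscheme. A $G$-torsor on $M_R$ is the same as a torsor on $\Spec R$ under the Weil restriction of $G|_M$ to $\bF_q$, which is smooth and connected. By Lang's theorem, the $M$-level structures on $(\sG,\phi)$ therefore form a finite \'etale $G(\sO_M)$-torsor $\sT_M$. The limit $\sT=\varprojlim_M\sT_M$ defines the map $\Bun_{G,U}\to\ast/\underline{G(\bO_U)}$.

A lift of $\sT$ to $\ast/\underline{K_{N\cap U}}$ is a section of $\sT/K_{N\cap U}$. Since $G$ is smooth, $G(\bO_U)\to G(\sO_{N\cap U})$ is surjective, so this quotient is $\sT_{N\cap U}$. Hence such lifts are precisely the $(N\cap U)$-level structures on $(\sG,\phi)$.

\subsection{}\label{ss:continuation}
The vertical arrows in Theorem A come from continuation by Frobenius.

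\begin{lem*}
Let $W\subseteq C_S$ be open with $\sigma(W)\subseteq W$. Then restriction is an equivalence $\Phi\big(\bigcup_{n\geq0}\sigma^{-n}W\big)\iso\Phi(W)$.
\end{lem*}
\begin{proof}
The inclusion $W\to\sigma^{-1}W$ and the map $\sigma:\sigma^{-1}W\to W$ induce functors between $\Phi(W)$ and $\Phi(\sigma^{-1}W)$. Both composites send $(\sG,\phi)$ to $(\sigma^*\sG,\sigma^*\phi)$, so $\phi$ identifies them with the identity. Iterate, and glue along the increasing union.
\end{proof}

Choose $f$ in $F^\times$ with zero set $Z$. This is possible by Riemann--Roch, and we take $f=1$ if $Z$ is empty. The completion of $C$ along $f=0$ is $\coprod_z\Spf\cO_z$, so $D$ is the preimage under $f$ of the open unit disk in $\bP^1_S$. The elements $f(x_i)$ of $R$ are topologically nilpotent. After replacing $\varpi$ with a $q$-power root, we may assume that the $f(x_i)/\varpi$ are too. Let $W\subseteq C_S$ be the open subspace where $|f|\geq|\varpi|$, including the poles of $f$. Then $\sigma^{-n}W$ is the locus where $|f|\geq|\varpi|^{q^n}$. Consequently,
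\[
\sigma(W)\subseteq W,\qquad W\cap\Gamma=\varnothing,\qquad W\cup D=C_S,\qquad\bigcup_{n\geq0}\sigma^{-n}W=U_S.
\]
Also, $W$ contains $D_u$ for every closed point $u$ of $U$, because $1/f$ lies in $\cO_u$. Since $\sigma(D)=D$, the lemma gives equivalences
\begin{equation}\label{eq:continuation}
\Phi(U_S)\iso\Phi(W)\qquad\text{and}\qquad\Phi(D\cap U_S)\iso\Phi(D\cap W).\tag{$\dagger$}
\end{equation}

The maps $\Sht\to\Bun_{G,U}$ and $\LocSht\to\prod_z\Bun_{G,F_z}$ are given by restricting to $W$ and $D\cap W$, respectively, and then inverting \eqref{eq:continuation}. Any two choices of $W$ contain a third, so these maps are independent of choices and functorial in $S$. The horizontal arrows in Theorem A are given by \ref{ss:level} and by restriction to $D$ and $D\cap U_S$.

\subsection{}\label{ss:main}
It remains to glue.

\begin{thm*}
The square in Theorem A is a cartesian square of small v-stacks.
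\end{thm*}
\begin{proof}
Both corners of the top row lie over the sheaf of systems of legs, so we may work over the fixed one. Torsors and their isomorphisms glue along the open cover $\{W,D\}$ of $C_S$, and boundedness is a condition on $D$ alone. Together with \eqref{eq:continuation}, this gives
\[
\Phi_\Gamma(C_S)\cong\Phi(W)\times_{\Phi(D\cap W)}\Phi_\Gamma(D)\cong\Phi(U_S)\times_{\Phi(D\cap U_S)}\Phi_\Gamma(D).
\]
The scheme $N$ is the disjoint union of $N\cap U$, which lies in $W$, and $\sum_{z\in Z}n_zz$, which lies in $D$. So an $N$-level structure on the left amounts to an $(N\cap U)$-level structure on the object of $\Phi(U_S)$ and a $\sum_{z\in Z}n_zz$-level structure on the object of $\Phi_\Gamma(D)$. By Lemma \ref{ss:dictionary} and \ref{ss:level}, this says that the square is cartesian on $S$-points.

The classifying stacks and the local stacks in the right column are small v-stacks by the standard arguments of \cite[Proposition 19.5.3]{SW20} and \cite[Proposition III.1.3]{FS21}. So is $\Bun_{G,U}$ by Proposition \ref{ss:vstack}, and hence so is the fiber product $\Sht$.
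\end{proof}

\appendix
\section{GAGA in higher dimensions}\label{s:GAGA}
This appendix proves Theorem C. We begin with lemmas on compact operators, on smooth subschemes of affine space, and on covers. These give finiteness of analytic cohomology, and the theorem then follows from an argument with the diagonal. From the body of the paper, we only use Lemma \ref{ss:points}.1).

\subsection*{Notation}
Here $(R,R^+)$ is any sousperfectoid Tate Huber pair, and $X$ is smooth and proper over $R$. For a geometric point $R\to K$, the field $K$ is perfectoid, so everything below also applies to $(K,K^\circ)$.

\subsection{}\label{ss:fredholm}
We start with a version of Schwartz's lemma for complexes. A Banach $R$-module is \emph{free} if it is a completed direct sum of copies of $R$. A map of Banach modules is \emph{compact} if it is a limit, in operator norm, of continuous maps whose images lie in finitely generated submodules. Compact maps are stable under sums and under composition with continuous maps. In this subsection, all maps and homotopies are continuous.

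\begin{lem*}
Let $u:E'\to E$ be a quasi-isomorphism between bounded above complexes of free Banach $R$-modules. If $u$ is compact in each degree, then $E$ is homotopy equivalent to a bounded above complex of finite free $R$-modules.
\end{lem*}
\begin{proof}
By the open mapping theorem \cite[Theorem 2.2.8]{KL15}, a surjection from a Banach module onto a summand of a free one splits. Consider a bounded above complex of free Banach modules that is exact in degrees greater than $n$. By descending induction, its cocycles $Z^j$ are topological summands for all $j\geq n$. If the complex is exact everywhere, it is thus contractible. Applying this to cones shows that quasi-isomorphisms between such complexes are homotopy equivalences.

Call a bounded above complex of free Banach modules \emph{Fredholm} if there is a homotopy $\eta$ such that $k=1-d\eta-\eta d$ is compact in each degree. Composing $u$ with a homotopy inverse shows that $E$ is Fredholm.

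Suppose that a Fredholm complex $E$ is exact in degrees greater than $n$. Since $Z^n$ is a summand of $E^n$, the map $k:Z^n\to Z^n$ is compact. Write it as $\alpha+\epsilon$, where $\alpha$ lands in a finitely generated submodule $Z'\subseteq Z^n$ and $\|\epsilon\|<1$. On $Z^n$, the map $1-\epsilon=\alpha+d\eta$ is bijective. So $Z'$ surjects onto $H^n(E)$, and we get a map $R^r[-n]\to E$ that is surjective on $H^n$. Its cone is exact in degrees greater than $n-1$. The cone is also Fredholm, as we see by extending $\eta$ by zero. Repeating this step builds a quasi-isomorphism to $E$ from a bounded above complex of finite free modules. It is a homotopy equivalence by the first paragraph.
\end{proof}

\subsection{}\label{ss:tubular}
Next, we show that smooth subschemes meet affinoids without higher Tor; see \cite[\S IV.4]{FS21} for related results. Let $P=R[T_1,\dotsc,T_m]$, and let $Y=\Spec P/J$ be smooth over $R$. Then $Y\to\bA^m_R$ is a regular embedding, so $P/J$ has a finite resolution $L$ by finite projective $P$-modules.

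\begin{lem*}
Let $\Delta$ be a rational subset of a closed polydisk in $(\bA^m_R)^{\an}$, and let $V$ be its preimage in $Y^{\an}$. Then $V$ is affinoid, and $P/J\Lotimes_P\sO(\Delta)=\sO(V)$. In particular, $\sO(V)$ is perfect as a complex of $\sO(\Delta)$-modules.
\end{lem*}
\begin{proof}
We claim that $L^{\an}$ resolves the sheaf $\sO_V$ on $\Delta$. This is clear away from the zero locus of $J$. Near that locus, we construct a tubular neighborhood.

As $Y$ is smooth and affine, its tangent bundle has a complement $N$ in $Y\times\bA^m$. The map $e:N\to\bA^m_R$ given by $(y,\nu)\mapsto y+\nu$ is \'etale along the zero section $Y$. Choose an affine open neighborhood $N'$ of $Y$ on which $e$ is \'etale and $e^{-1}(Y)=Y$ as schemes.

Let $f_1,\dotsc,f_l$ generate $J$, and let $\Delta_n\subseteq\Delta$ be the locus where all $|f_j|\leq|\varpi|^n$. Let $Q$ be the quotient of $\sO(\Delta)$ by the closure of $J\sO(\Delta)$. Then $\sO(\Delta_n)$ surjects onto $Q$, with kernel the closure of $J\sO(\Delta_n)$. Any element of this kernel has the form $\sum_ja_jf_j+\delta$ with $\delta$ topologically nilpotent, so it becomes topologically nilpotent after increasing $n$. By Newton's method, $\varinjlim_n\sO(\Delta_n)$ is therefore henselian along the kernel of its map to $Q$. Hence $\Spec Q\to Y\subseteq N'$ extends to a map $\Spec\sO(\Delta_n)\to N'$ over $\bA^m_R$ for some $n$ \cite[Tag 09XI]{Stacks}.

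This gives a section $s:\Delta_n\to N'^{\an}$ of $e^{\an}$. It is an open embedding, being a base change of the diagonal of the \'etale map $e$. It pulls $Y^{\an}$ back to $V$, and $e^*L$ resolves $\sO_Y$ on $N'$. So it suffices to prove the analogue of the claim for the zero section of $N$. Working locally, we may replace $N$ with $Y\times\bA^d$ and the resolution with the Koszul complex on the coordinates $t=(t_1,\dotsc,t_d)$. By quasicompactness, a point of the zero section has a basis of neighborhoods of the form $V'\times\{|t|\leq|\varpi|^r\}$, with $V'\subseteq Y^{\an}$ affinoid. The Koszul complex of $t$ on $\sO(V')\ang{t/\varpi^r}$ resolves $\sO(V')$, which proves the claim.

By (F1), we get $L\otimes_P\sO(\Delta)=\RG(\Delta,\sO_V)$. The left side lies in degrees $\leq0$, and the right side lies in degrees $\geq0$. So both equal $\sO(V)$. In particular, $J\sO(\Delta)$ is the kernel of the continuous map to $\sO(V)$. It is therefore closed, and $Q=\sO(V)$. The same applies to all rational subsets of $\Delta$, so the structure presheaf of $\Spa(Q,Q^+)$ is the sheaf $\sO_V$, where $Q^+$ is the integral closure of the image of $\sO^+(\Delta)$. Thus $\Spa(Q,Q^+)$ is an adic space, and it has the universal property of $V$.
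\end{proof}

\subsection{}\label{ss:cover}
Properness provides two nested covers. Choose a finite affine open cover $\{X_i\}_i$ of $X$, and for each $i$ choose a finite tuple $T_i$ of generators of $\sO(X_i)$ over $R$.

\begin{lem*}
For large $n$, the subsets $\{|\varpi^nT_i|\leq1\}\subseteq X_i^{\an}$ cover $X^{\an}$.
\end{lem*}
\begin{proof}
Consider the space of pairs $(x,\cO)$, where $x$ is a point of $X$ and $\cO$ is a valuation ring of $\kappa(x)$ containing the image of $R^+$. It is glued from finitely many adic spectra of discrete Huber pairs, so it is quasicompact \cite[Theorem 3.5]{Hub93}. Given such a pair, the valuation ring $\cO[1/\varpi]$ contains the image of $R$. By properness, $x$ extends to a map $\Spec\cO[1/\varpi]\to X$, which lands in some $X_i$. Then $\varpi^nT_i$ lies in $\cO$ for some $n$. For fixed $i$ and $n$, this is an open condition on $(x,\cO)$, so a single $n$ works for all pairs. Every point of $X^{\an}$ gives such a pair.
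\end{proof}

\subsection{}\label{ss:finiteness}
We now prove finiteness of cohomology. Recall that a complex of $R$-modules is \emph{pseudocoherent} if it is quasi-isomorphic to a bounded above complex of finite free modules. From here on, pullbacks and tensor products of complexes of sheaves are derived.

\begin{prop*}
Let $\sM=c^*\sP\otimes\sE$, where $\sP$ is a perfect complex on $X$ and $\sE$ is a vector bundle on $X^{\an}$. Then $\RG(X^{\an},\sM)$ is pseudocoherent, and for every geometric point $R\to K$, the natural map
\[
\RG(X^{\an},\sM)\Lotimes_RK\to\RG(X_K^{\an},\sM_K)
\]
is an isomorphism.
\end{prop*}
\begin{proof}
By Lemma \ref{ss:cover}, we can rescale the $T_i$ so that the $V_i=\{|T_i|\leq1\}$ cover $X^{\an}$. Put $V_i'=\{|\varpi T_i|\leq1\}$. For a nonempty set $I$ of indices, write $X_I$, $V_I$, and $V'_I$ for the corresponding intersections. As $X$ is separated, the $T_i$ for $i$ in $I$ embed $X_I$ as a closed subscheme of an affine space. So Lemma \ref{ss:tubular} applies to $V_I'$, $V_I$, and $V_{I,K}$ over the respective Tate algebras
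\[
P'_I=R\ang{\varpi T_i:i\in I},\qquad P_I=R\ang{T_i:i\in I},\qquad P_{I,K}=K\ang{T_i:i\in I}.
\]
It shows that $\sO(V_I')$ is perfect over $P'_I$, and that its derived base changes to $P_I$ and $P_{I,K}$ are $\sO(V_I)$ and $\sO(V_{I,K})$. On $V'_I$, the complex $\sM$ is represented by a bounded complex of vector bundles. By (F1), $M_I=\RG(V'_I,\sM)$ is therefore perfect over $P_I'$, and
\begin{equation}\label{eq:basechange}
M_I\Lotimes_{P'_I}P_I=\RG(V_I,\sM),\qquad M_I\Lotimes_{P'_I}P_{I,K}=\RG(V_{I,K},\sM_K).\tag{$\ddagger$}
\end{equation}

We resolve all the $M_I$ at once. A \emph{system} is a family of $P'_I$-modules with compatible semilinear transition maps for the inclusions $J\subseteq I$. An injective resolution of $\sM$ makes $M=(M_I)_I$ a complex of systems. Evaluation at $J$ is corepresented by the system with value $P'_I$ for $I\supseteq J$ and $0$ otherwise. Call finite direct sums of these projective systems \emph{finite free}.

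There is a quasi-isomorphism $L\to M$, where $L$ is a bounded above complex of finite free systems. To see this, use descending induction, starting from $0$ in large degrees. Suppose that $L^{>n}\to M$ has been built and that its cone is exact in degrees greater than $n$. At each $I$, the cone is perfect, so its $H^n$ is finitely generated. Let $L^n$ be the finite free system on cocycles representing generators for all $I$. Attaching $L^n$ makes the cone exact in degree $n$ too.

Let $E'$, $E$, and $E_K$ be the total alternating \v{C}ech complexes of
\[
(L_I)_I,\qquad(L_I\otimes_{P'_I}P_I)_I,\qquad(L_I\otimes_{P'_I}P_{I,K})_I.
\]
The maps in \eqref{eq:basechange} are induced by morphisms in the derived category of systems. Hence $E'$ and $E$ both compute $\RG(X^{\an},\sM)$, the natural map $E'\to E$ is a quasi-isomorphism, and $E_K$ computes $\RG(X_K^{\an},\sM_K)$.

Now $E'$ and $E$ are bounded above complexes of free Banach $R$-modules with continuous differentials. In each degree, $E'\to E$ is a finite direct sum of the maps $P'_I\to P_I$. These send the basis element $(\varpi T)^\alpha$ to $\varpi^{|\alpha|}T^\alpha$, so they are compact. By Lemma \ref{ss:fredholm}, $E$ is continuously homotopy equivalent to a bounded above complex $E_0$ of finite free modules. It follows that $E_K=E\widehat\otimes_RK$ is homotopy equivalent to $E_0\otimes_RK$.
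\end{proof}

\subsection{}\label{ss:generators}
We will use some standard facts about the derived category $D_{\qc}(Y)$ of a quasicompact separated scheme $Y$. It has a \emph{generator}, i.e.\ a perfect complex $\sP$ such that $\RHom(\sP,-)$ detects zero objects. Every perfect complex is obtained from any generator by shifts, cones, and retracts \cite[Theorems 2.1.2 and 3.1.1]{BvdB03}. By adjunction, generators pull back to generators along affine maps.

Fix a generator $\sP$ on $X$. Then $\sP\boxtimes\sP$ is a generator on $X\times_RX$, as in \cite[\S3.4]{BvdB03}. Indeed, if $\RHom(\sP\boxtimes\sP,\sK)=0$, then $\mathrm{R}p_{2,*}(p_1^*\sP^\vee\otimes\sK)=0$. For any affine open $X'\subseteq X$, the complex $p_1^*\sP$ is a generator on $X\times_RX'$, so $\sK$ vanishes there.

The functor $c^*:D_{\qc}(X)\to D(\sO_{X^{\an}})$ preserves direct sums, so it has a right adjoint $c_*$ \cite[Theorem 4.1]{Nee96}. For any perfect complex $\sP'$ on $X$, adjunction and duality show that the composite
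\begin{equation}\label{eq:projection}
\RG(X,\sP'\otimes c_*\sE)\to\RG(X^{\an},c^*\sP'\otimes c^*c_*\sE)\to\RG(X^{\an},c^*\sP'\otimes\sE)\tag{$\star$}
\end{equation}
is an isomorphism.

\subsection{}\label{ss:generalGAGA}
We are ready to prove Theorem C.

\begin{thm*}
The functors $c^*$ and $c_*$ restrict to inverse equivalences between $\Vect(X)$ and $\Vect(X^{\an})$.
\end{thm*}
\begin{proof}
Let $\sE$ be a vector bundle on $X^{\an}$, and put $\sF=c_*\sE$.

First, we show that $\sF$ is pseudocoherent. Consider the perfect complexes $\sK$ on $X\times_RX$ for which $\mathrm{R}p_{2,*}(\sK\otimes p_1^*\sF)$ is pseudocoherent. They are stable under shifts, cones, and retracts. For $\sK=\sP\boxtimes\sP$, this pushforward is $\RG(X,\sP\otimes\sF)\Lotimes_R\sP$, which is pseudocoherent by \eqref{eq:projection} and Proposition \ref{ss:finiteness}. Hence every perfect $\sK$ has the property. Since $X$ is smooth and separated, the structure sheaf of the diagonal is perfect, and for this $\sK$ the pushforward is $\sF$.

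Next, let $R\to K$ be a geometric point, and let $x$ be in $X(K)$. We claim that the counit $c^*\sF\to\sE$ is an isomorphism on derived fibers at $x$. The pullback of the counit to $X_K^{\an}$ is adjoint to a map $\sF_K\to c_{K,*}\sE_K$. Since $X$ is flat over $R$, \eqref{eq:projection} shows that $\RHom(\sP_K,-)$ turns this map into the base change map of Proposition \ref{ss:finiteness} for $c^*\sP^\vee\otimes\sE$. As $\sP_K$ is a generator, $\sF_K\to c_{K,*}\sE_K$ is an isomorphism, so we may assume that $(R,R^+)=(K,K^\circ)$. The skyscraper sheaf at $x$ is then perfect. It is locally resolved by the Koszul complex of a system of local coordinates, so its derived pullback to the smooth rigid variety $X^{\an}$ is again the skyscraper at $x$. Taking it as $\sP'$ in \eqref{eq:projection} proves the claim.

By the claim and Lemma \ref{ss:points}.1), the derived fiber of $\sF$ at each closed point lies in degree $0$. Minimal resolutions show that the stalks of $\sF$ at closed points, and hence at all points, are free modules in degree $0$. Being pseudocoherent, $\sF$ is then a finitely presented flat sheaf, i.e.\ a vector bundle. By the claim and (F2), the counit $c^*\sF\to\sE$ is an isomorphism.

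Finally, let $\sF'$ be a vector bundle on $X$. By the above, the unit $\sF'\to c_*c^*\sF'$ is a map of vector bundles, and its pullback to $X^{\an}$ is inverse to the counit. Lemma \ref{ss:points}.1) shows that it is an isomorphism at every closed point, hence an isomorphism.
\end{proof}

\end{document}
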